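\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{C_k}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\title{On Ascoli spaces and the exponential law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gabriyelyan's theorem that a Tychonoff space $X$ is Ascoli iff the free locally convex space $L(X)$ embeds canonically into $C_k\big(C_k(X)\big)$. The proof exchanges the variables of a continuous function on a product. It needs neither Raikov's description of $L(X)$, nor the Ascoli theorem, nor any comparison of even continuity with equicontinuity. We also give short proofs that an uncountable direct sum of non-trivial locally convex spaces is not Ascoli, that a weakly Ascoli space carries its weak topology, and that the weak* dual of an infinite-dimensional Banach space is not Ascoli.
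\end{abstract}

\maketitle

\section{Introduction}

Let $\CC(X)$ be the space of continuous real functions on a Tychonoff space $X$, with the compact-open topology. Banakh and Gabriyelyan \cite{BG} call $X$ {\em Ascoli} if every compact set $\KK\subseteq\CC(X)$ is evenly continuous, in the sense that the evaluation
\[
X\times\KK\to\IR,\qquad (x,f)\mapsto f(x),
\]
is continuous. All $k$-spaces have this property, see \cite[Theorem 3.4.20]{Eng}. Flood \cite{Flo} and Uspenski\u{\i} \cite{Usp} showed that the free locally convex space $L(X)$ over a $k$-space $X$ is a subspace of $\CC\big(\CC(X)\big)$. Gabriyelyan determined exactly when this happens, and our main purpose is to simplify the proof of his result (the definitions are recalled in Section \ref{sec:free}).

\begin{theorem}[{\cite[Theorem 1.2]{Gab}}]\label{t:main}
For a Tychonoff space $X$, the canonical map $\Delta_X:L(X)\to\CC\big(\CC(X)\big)$ is an embedding of locally convex spaces exactly when $X$ is Ascoli.
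\end{theorem}

The proof in \cite{Gab} rests on three results. The first is Raikov's theorem \cite{Rai} that $L(X)$ has the topology of uniform convergence on pointwise bounded equicontinuous sets. The second is the part of the Ascoli theorem which makes the closures of these sets compact. The third is a lemma comparing equicontinuity with several forms of even continuity. The argument of Banakh and Leiderman \cite{BL} for one implication also starts from Raikov's theorem.

We use none of the three. A continuous seminorm on $L(X)$ gives a linear operator into $C(B)$ for some compact space $B$, and hence a continuous function on $X\times B$. Read in the other variable, this function is a continuous map $B\to\CC(X)$. Its image is the compact set that the theorem requires. Thus no compactness criterion in $\CC(X)$ is needed, and the same exchange of variables settles the continuity of $\Delta_X$. Only the Hahn--Banach and Tychonoff theorems are quoted.

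The tools are classical. The exchange of variables is the exponential law, see Fox \cite{Fox}, and the representation of a normed space in $C(B)$ goes back to Banach and Alaoglu \cite{Ala}. The Ascoli property was characterized by the continuity of $X\to\CC\big(\CC(X)\big)$ in \cite{BG}, and by means of functions on products with a compact factor in \cite{GR}. Our contribution is to obtain the whole of Theorem \ref{t:main} from the exponential law in this way.

We also reprove the principal results of \cite{Gab} on direct sums and weak topologies. The next theorem is \cite[Theorem 1.3]{Gab} when $\tau$ is the box topology or the locally convex direct sum topology.

\begin{theorem}\label{t:sum}
Let $E=\bigoplus_{i\in\kappa}E_i$, where $\kappa$ is uncountable and each $E_i$ is a non-trivial locally convex space. Give $E$ any locally convex topology $\tau$ containing the box topology. Then:
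\begin{enumerate}
\item[{\rm (i)}] $E$ is not Ascoli;
\item[{\rm (ii)}] the tightness of $E$ is uncountable;
\item[{\rm (iii)}] no countable family is a $cs^\ast$-network or a $cn$-network at $0\in E$.
\end{enumerate}
\end{theorem}

A locally convex space $E$ is {\em weakly Ascoli} if $(E,\sigma(E,E'))$ is Ascoli. It is {\em $c_0$-barrelled} if all weak* null sequences in $E'$ are equicontinuous. Weakly Ascoli Banach spaces are finite-dimensional by \cite{GKP}. The following theorem contains Theorems 1.5 and 1.10 of \cite{Gab}.

\begin{theorem}\label{t:weak}
Let $E$ be a locally convex space.
\begin{enumerate}
\item[{\rm (i)}] If $E$ is weakly Ascoli, then its topology is $\sigma(E,E')$, and $E$ is isomorphic to a dense subspace of $\IR^\Gamma$, where $\Gamma$ is a Hamel basis of $E'$.
\item[{\rm (ii)}] If $E$ is weakly Ascoli and $c_0$-barrelled, then all weak* bounded subsets of $E'$ are finite-dimensional.
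\item[{\rm (iii)}] If $E$ is a Banach space, then $(E',\sigma(E',E))$ is Ascoli if and only if $\dim E<\infty$.
\end{enumerate}
\end{theorem}

Part (i) is proved in \cite[Theorem 1.5]{Gab} for $c_0$-barrelled spaces and in \cite[Theorem 6.1.1]{Ban} for metrizable spaces. Part (iii) is also due to Krupski and Marciszewski \cite[Theorem 6.6]{KM}.

Section \ref{sec:free} contains the complete proof of Theorem \ref{t:main}. Theorems \ref{t:sum} and \ref{t:weak} are proved in Sections \ref{sec:sum} and \ref{sec:weak}, respectively.

\section{The canonical embedding of $L(X)$}\label{sec:free}

Vector spaces are real, and locally convex spaces are Hausdorff. The topology of $\CC(Z)$ is generated by the seminorms $\|f\|_C:=\max_{z\in C}|f(z)|$, where $C\subseteq Z$ is compact and non-empty. For compact $Z$ this is the Banach space $C(Z)$.

The {\em free locally convex space} $L(X)$ is the vector space with basis $X$, with the finest locally convex topology making the inclusion $X\to L(X)$ continuous. So a linear map from $L(X)$ to a locally convex space is continuous if and only if its restriction to $X$ is continuous. The canonical map is given by
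\[
\Delta_X\Big(\sum_j a_jx_j\Big)(f):=\sum_j a_jf(x_j),\qquad f\in\CC(X).
\]

We need the following standard form of the exponential law.

\begin{lemma}\label{l:exp}
Let $Y,Z$ be topological spaces and $T:Y\to\CC(Z)$ a map. Define $h:Y\times Z\to\IR$ by $h(y,z):=T(y)(z)$. If $h$ is continuous, then so is $T$. For compact $Z$ the converse holds.
\end{lemma}

\begin{proof}
Let $h$ be continuous, and fix $y_0\in Y$, a compact $C\subseteq Z$ and $\e>0$. The open set $\{(y,z):|h(y,z)-h(y_0,z)|<\e\}$ contains $\{y_0\}\times C$. As $C$ is compact, it contains $V\times C$ for some neighborhood $V$ of $y_0$. Hence $\|T(y)-T(y_0)\|_C<\e$ for $y\in V$. The converse follows from
\[
|h(y,z)-h(y_0,z_0)|\le\|T(y)-T(y_0)\|_Z+|T(y_0)(z)-T(y_0)(z_0)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It suffices to prove two claims.

\smallskip
{\em Claim 1. The map $\Delta_X$ is continuous if and only if $X$ is Ascoli.}

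Continuity of $\Delta_X$ means that, for every compact $\KK\subseteq\CC(X)$, the linear map $L(X)\to C(\KK)$, $v\mapsto\Delta_X(v)|_\KK$, is continuous. This map is continuous iff its restriction to $X$ is. By Lemma \ref{l:exp}, that holds iff $(x,f)\mapsto f(x)$ is continuous on $X\times\KK$.

\smallskip
{\em Claim 2. For every $X$, the map $\Delta_X$ is injective and its inverse is continuous on $\Delta_X(L(X))$.}

Let $p$ be a continuous seminorm on $L(X)$, and let $B$ be the set of linear functionals $u$ on $L(X)$ with $|u|\le p$. Being closed in $\prod_{v\in L(X)}[-p(v),p(v)]$, the set $B$ is compact in the pointwise topology. Define a linear map $J:L(X)\to C(B)$ by $J(v)(u):=u(v)$. The Hahn--Banach theorem gives $\|J(v)\|_B=p(v)$, so $J$ is continuous.

Apply Lemma \ref{l:exp} to $J|_X$: the function $(x,u)\mapsto u(x)$ is continuous on $X\times B$. Apply it again with the variables exchanged: the map $B\to\CC(X)$, $u\mapsto u|_X$, is continuous. Its image $\KK$ is therefore compact. Since $\Delta_X(v)(u|_X)=u(v)$ by linearity, we obtain
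\[
p(v)=\max_{u\in B}|u(v)|=\|\Delta_X(v)\|_\KK\qquad\text{for all }v\in L(X).
\]
As $p$ was arbitrary and $L(X)$ is Hausdorff, the claim follows.
\end{proof}

The remaining sections use the Ascoli property only through the next statement. Call a family $(f_\alpha)$ in $\CC(X)$ {\em null} if each neighborhood of zero contains $f_\alpha$ for all but finitely many $\alpha$.

\begin{corollary}\label{c:null}
Let $X$ be Ascoli, and let $(f_\alpha)$ be a null family in $\CC(X)$ whose members vanish at a point $x_0$. Then $x_0$ has a neighborhood on which $|f_\alpha|<1$ for all $\alpha$.
\end{corollary}

\begin{proof}
The set $\KK$ consisting of $0$ and all the $f_\alpha$ is compact. By Lemma \ref{l:exp}, the map $X\to C(\KK)$, $x\mapsto\Delta_X(x)|_\KK$, is continuous, and it sends $x_0$ to $0$. Take the preimage of the open unit ball.
\end{proof}

\section{The Ascoli property for uncountable direct sums}\label{sec:sum}

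A family $\Nn$ of subsets of $E$ is a {\em $cs^\ast$-network at $0$} if, for each neighborhood $U$ of $0$ and each sequence converging to $0$, some $N\in\Nn$ with $0\in N\subseteq U$ contains infinitely many terms of the sequence. It is a {\em $cn$-network at $0$} if $\bigcup\{N\in\Nn:0\in N\subseteq U\}$ is a neighborhood of $0$ whenever $U$ is.

Let $E$ be as in Theorem \ref{t:sum}. Choose $e_i\in E_i$ and $\chi_i\in E_i'$ with $\chi_i(e_i)=1$, and extend $\chi_i$ by zero on the other summands. For any $I\subseteq\kappa$ and any numbers $\e_i>0$, the box $\{x:|\chi_i(x)|<\e_i\text{ for all }i\in I\}$ is a neighborhood of zero. For $A\subseteq E$, put
\[
s(A):=\{i\in\kappa:\chi_i(a)\ne0\text{ for some }a\in A\}.
\]

\begin{lemma}\label{l:box}
Given countably many sets $A_n\subseteq E$ with every $s(A_n)$ infinite, some neighborhood of zero contains none of them. In particular, $s(C)$ is finite for every compact $C\subseteq E$.
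\end{lemma}

\begin{proof}
Choose distinct indices $i_n$ and points $a_n\in A_n$ with $\chi_{i_n}(a_n)\ne0$. The box defined by the inequalities $|\chi_{i_n}(x)|<|\chi_{i_n}(a_n)|$ contains no $a_n$. For the last assertion take $A_n=\frac1nC$, and note that every neighborhood of zero contains one of these sets.
\end{proof}

The vectors $x_F$ below and the diagonal argument for (iii) come from \cite[Section 3]{Gab}. Explicit monomials replace the system of disjoint open sets used there.

\begin{proof}[Proof of Theorem \ref{t:sum}]
For each non-empty finite $F\subseteq\kappa$, set
\[
x_F:=\frac1{|F|^2}\sum_{i\in F}e_i,\qquad f_F:=\prod_{i\in F}\big(|F|^2\chi_i\big)\in \CC(E).
\]
Let $p$ be a continuous seminorm on $E$. As $\kappa$ is uncountable, there is an $m$ such that $p(e_i)\le m$ for infinitely many $i$. If $F$ consists of $n$ such indices, then $p(x_F)\le m/n$. Hence $0$ lies in the closure of the set of all $x_F$.

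(i) The function $f_F$ vanishes on a compact set $C$ unless $F\subseteq s(C)$. So the family $(f_F)$ is null by Lemma \ref{l:box}. Since $f_F(0)=0$ and $f_F(x_F)=1$, Corollary \ref{c:null} shows that $E$ is not Ascoli.

(ii) Take countably many sets $F$, and list their union without repetitions as $i_1,i_2,\dots$. Each of these $F$ contains some $i_k$ with $k\ge|F|$, and then $\chi_{i_k}(x_F)\ge k^{-2}$. Thus the box defined by the inequalities $|\chi_{i_k}(x)|<k^{-2}$ misses all the corresponding $x_F$.

(iii) Let $\Nn$ be a countable family of subsets of $E$. By Lemma \ref{l:box}, there is a neighborhood $U$ of zero such that $s(N)$ is finite whenever $N\in\Nn$ and $N\subseteq U$. Choose $j\in\kappa$ outside all these finite sets. Then $e_j/n\to0$, but no member of $\Nn$ contained in $U$ meets this sequence. So $\Nn$ is a network of neither kind.
\end{proof}

\section{Proof of Theorem \ref{t:weak}}\label{sec:weak}

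We state the scaling argument from the proof of \cite[Theorem 1.5]{Gab} for an arbitrary dual pair. In this form it gives all three parts of the theorem.

\begin{lemma}\label{l:pair}
Let $(G,H)$ be a dual pair such that $(G,\sigma(G,H))$ is Ascoli. If $A\subseteq H$ is uniformly bounded on each $\sigma(G,H)$-compact set, then $A$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $(y_n)_{n\ge1}$ be a sequence in $A$. Then $(y_n/n)$ is null in $\CC(G,\sigma(G,H))$. By Corollary \ref{c:null}, there are $z_1,\dots,z_m\in H$ such that $|y_n|<n$ on $\{x:\max_j|z_j(x)|<1\}$ for all $n$. Each $y_n$ is thus bounded, and hence zero, on the subspace $\bigcap_j\ker z_j$. So all $y_n$ lie in the span of $z_1,\dots,z_m$, and $A$ contains no infinite independent sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
(i) Let $p$ be a continuous seminorm on $E$, and put $A_p:=\{y\in E':|y|\le p\}$. By Mackey's theorem, weakly bounded subsets of a locally convex space are bounded \cite[Theorem 3.18]{Rud}. So $A_p$ is uniformly bounded on weakly compact sets, and by Lemma \ref{l:pair} its span has a finite basis $z_1,\dots,z_m$. As $A_p$ is weak* bounded, the coordinates of its elements in this basis are bounded by some $c$. The Hahn--Banach theorem now gives
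\[
p(x)=\sup_{y\in A_p}|y(x)|\le c\sum_{j\le m}|z_j(x)|.
\]
Hence $p$ is weakly continuous, and $E$ carries its weak topology. Consequently $x\mapsto(\gamma(x))_{\gamma\in\Gamma}$ embeds $E$ into $\IR^\Gamma$. The image is dense because any $n$ independent functionals map $E$ onto $\IR^n$.

(ii) If $(y_n)$ is a weak* bounded sequence in $E'$, then $(y_n/n)$ is weak* null and hence equicontinuous. So it lies in some $A_p$, which is finite-dimensional by the proof of (i). Therefore $(y_n)$ is not independent.

(iii) By the Banach--Steinhaus theorem, weak* compact subsets of $E'$ are norm bounded, so the unit ball of $E$ is uniformly bounded on them. If the weak* dual is Ascoli, Lemma \ref{l:pair} for the pair $(E',E)$ gives $\dim E<\infty$. Conversely, $\IR^n$ is a $k$-space and hence is Ascoli.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ala}
L. Alaoglu, {\em Weak topologies of normed linear spaces}, Ann. of Math. \textbf{41} (1940), 252--267.

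\bibitem{Ban}
T. Banakh, {\em Fans and their applications in General Topology, Functional Analysis and Topological Algebra}, arXiv:1602.04857.

\bibitem{BG}
T. Banakh, S. Gabriyelyan, {\em On the $C_k$-stable closure of the class of (separable) metrizable spaces}, Monatsh. Math. \textbf{180} (2016), 39--64.

\bibitem{BL}
T. Banakh, A. Leiderman, {\em $\mathfrak G$-bases in free (locally convex) topological vector spaces}, arXiv:1606.01967.

\bibitem{Eng}
R. Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{Flo}
J. Flood, {\em Free locally convex spaces}, Dissertationes Math. \textbf{221} (1984).

\bibitem{Fox}
R. H. Fox, {\em On topologies for function spaces}, Bull. Amer. Math. Soc. \textbf{51} (1945), 429--432.

\bibitem{Gab}
S. Gabriyelyan, {\em On the Ascoli property for locally convex spaces}, arXiv:1611.02994 (numbering as in the version with this title).

\bibitem{GKP}
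S. Gabriyelyan, J. K\c{a}kol, G. Plebanek, {\em The Ascoli property for function spaces and the weak topology of Banach and Fr\'echet spaces}, Studia Math. \textbf{233} (2016), 119--139.

\bibitem{GR}
S. Gabriyelyan, E. Reznichenko, {\em Functions on products $X\times Y$ with applications to Ascoli spaces, $k_{\mathbb R}$-spaces and $s_{\mathbb R}$-spaces}, arXiv:2507.09670.

\bibitem{KM}
M. Krupski, W. Marciszewski, {\em On the weak and pointwise topologies in function spaces II}, arXiv:1608.03883.

\bibitem{Rai}
D. A. Raikov, {\em Free locally convex spaces for uniform spaces}, Mat. Sb. \textbf{63} (1964), 582--590.

\bibitem{Rud}
W. Rudin, {\em Functional Analysis}, 2nd ed., McGraw-Hill, New York, 1991.

\bibitem{Usp}
V. V. Uspenski\u{\i}, {\em On the topology of a free locally convex space}, Dokl. Akad. Nauk SSSR \textbf{270} (1983), 1334--1337.

\end{thebibliography}

\end{document}
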